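\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Short proofs for periodic waves of 1D cubic NLS]{Short proofs of minimality and stability\\ for periodic waves of 1D cubic\\ nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

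\begin{abstract}
Gustafson, Le Coz and Tsai showed that cnoidal waves are the only minimizers of the focusing cubic Schr\"odinger energy among half-anti-periodic functions of given mass. We prove this directly, by writing the excess of energy over the cnoidal wave as a sum of non-negative terms. We also give short proofs of their two other theorems. The same identity, together with a symmetry that exchanges even and odd eigenfunctions, yields the spectral stability of cnoidal and snoidal waves against same-period perturbations, for every elliptic modulus. The instability of cnoidal waves against perturbations of long period follows from the Floquet multiplier of one explicit solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:nls}
i\psi_t+\psi_{xx}+b|\psi|^2\psi=0,\qquad \psi:\R\times\R\to\C,
\end{equation}
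which is focusing for $b>0$ and defocusing for $b<0$. On functions of period $T$ in $x$, its flow preserves the mass, the momentum and the energy,
\begin{gather*}
\mathcal M(v)=\frac12\int_0^T|v|^2\,dx,\qquad
\mathcal P(v)=\frac12\Im\int_0^Tv\,\bar v'\,dx,\\
\mathcal E(v)=\frac12\int_0^T|v'|^2\,dx-\frac b4\int_0^T|v|^4\,dx.
\end{gather*}
For real $a$ and a real profile $u$, the standing wave $e^{-iat}u(x)$ solves \eqref{eq:nls} when
\begin{equation}\label{eq:ode}
u''+au+bu^3=0.
\end{equation}
The Jacobi functions $\cn$ (for $b>0$) and $\sn$ (for $b<0$) provide sign-changing periodic profiles, called cnoidal and snoidal waves.

The stability of these waves has been approached in several ways. Rowlands \cite{Row} found the long-wave instability of cnoidal waves by a formal expansion. Gallay and Haragus \cite{GH} studied orbital stability through local constrained minimization. Complete integrability was used to describe the linearized spectrum in \cite{IL,BDN,DS}, and to obtain orbital stability against perturbations of multiple period in \cite{BDN,GP,DU}. Gustafson, Le Coz and Tsai \cite{GLT} proved three theorems, for which we give simpler proofs. The first, which is our main subject, is a global variational characterization (the precise form is Proposition~\ref{prop:min}).

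\begin{theorem}\label{thm:1}
Let $b,T,m>0$. Among complex-valued $H^1_{\mathrm{loc}}$ functions with $v(\cdot+T/2)=-v$ and $\mathcal M(v)=m$, the energy attains its minimum exactly on the translates and phase rotations of one rescaled cnoidal function.
\end{theorem}

The proof in \cite{GLT} rearranges Fourier coefficients to reach real functions, extracts a minimizer by compactness, classifies the solutions of its Euler--Lagrange equation, and excludes those with extra nodes by Sturm--Liouville theory. Kfoury and Le Coz \cite{KL} later extended the rearrangement to other odd powers; see also \cite{CJ} for fractional equations and \cite{KLT} for quasi-periodic waves.

None of these four steps is needed here. After a phase rotation, the real and imaginary parts of $v$ have equal mass, and convexity reduces the problem to real functions. A real anti-periodic function has a zero, so we are left with a Dirichlet problem on a half-period. There we match the cumulative mass of a competitor with that of the wave and complete a square (Lemma~\ref{lem:square}). This gives existence, identification and uniqueness of the minimizer at once.

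Cumulative mass was used as a variable by Benguria and Loss \cite[Section~2]{BL} to prove a sharp Gagliardo--Nirenberg inequality on the line; Read and Schulz \cite{RS} have recently developed a matrix version. Comparing a function with the expected optimizer through monotone transport is the method of \cite{CNV}, see also \cite{DELL}. Lemma~\ref{lem:square} adapts these ideas to a bounded interval. The point is that the first integral of \eqref{eq:ode} contributes a second square, which accounts for the length of the interval.

The second theorem concerns the linearized flow (see Proposition~\ref{prop:stab}).

\begin{theorem}\label{thm:2}
For every modulus $k\in(0,1)$, the waves $\sn$ and $\cn$ are spectrally stable against perturbations having their fundamental period.
\end{theorem}

In \cite{GLT} this is obtained for $\cn$ when $k<k_c\approx0.908$, from the low eigenvalues of two Lam\'e operators and a Krein signature argument in a four-fold decomposition. The full range is known from the analysis of the Lax spectrum \cite{IL,BDN,DU}. We translate the wave so that it is odd. Lemma~\ref{lem:square} then excludes odd unstable eigenfunctions, and a first-order operator turns even ones into odd ones. This operator is the classical recursion operator of \cite{AKNS}, evaluated at the wave. All we need from it is checked by differentiation in Lemma~\ref{lem:sym}.

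The third theorem is the instability predicted by Rowlands (see Proposition~\ref{prop:instab}).

\begin{theorem}\label{thm:3}
For every $k\in(0,1)$, the wave $\cn$ is linearly unstable against perturbations whose period is any sufficiently large multiple of its own.
\end{theorem}

The proof in \cite{GLT} is a second-order expansion followed by a Lyapunov--Schmidt reduction, and it avoids integrability. Ours does use the integrable structure: it relies on the squared eigenfunctions of \cite{IL,DS,DU}, which we rederive as solutions of a rotation equation in $\C^3$. A single exact derivative then replaces the computations with elliptic integrals and Weierstrass functions.

We do not revisit the other contents of \cite{GLT}, such as the dnoidal waves, the general perturbation criterion or the numerics. Section~\ref{sec:prelim} fixes the notation, and Sections~\ref{sec:var}, \ref{sec:stab} and \ref{sec:instab} prove the three theorems in turn. No result from the papers cited above is used in the proofs.

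\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces of Periodic Functions}
We write $P_T$ and $A_T$ for the spaces of $v\in L^2_{\mathrm{loc}}(\R;\C)$ such that $v(\cdot+T)=v$ and $v(\cdot+T)=-v$, respectively. For $\ell>0$ and $p\in H^1((0,\ell);\C)$, set
\[
\mathcal E_\ell(p)=\int_0^\ell\Big(|p'|^2-\frac b2|p|^4\Big)dx .
\]
If $\ell=T/2$ and $v\in H^1_{\mathrm{loc}}\cap A_\ell$, then $\mathcal E(v)=\mathcal E_\ell(v)$ and $\mathcal M(v)=\int_0^\ell|v|^2$, and both quantities are unchanged by translations of $v$.

\subsection{Jacobi Elliptic Functions}
The following facts are classical \cite{La}. For $k\in(0,1)$, define $t=t(x)$ by $x=\int_0^t(1-k^2\sin^2\tau)^{-1/2}d\tau$. Then $\sn x=\sin t$, $\cn x=\cos t$ and $\dn x=(1-k^2\sin^2t)^{1/2}$. The value of $x$ at $t=\pi/2$ is $K=K(k)$, which increases continuously from $\pi/2$ to $\infty$ with $k$, and $E=E(k)=\int_0^K\dn^2$. The functions $\sn$ and $\cn(\cdot-K)$ are odd, belong to $A_{2K}$, and are positive on $(0,2K)$. They solve \eqref{eq:ode} with
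\begin{equation}\label{eq:ab}
(a,b)=(1+k^2,-2k^2)\ \text{ for }\sn,\qquad (a,b)=(1-2k^2,2k^2)\ \text{ for }\cn .
\end{equation}

\section{Variational Characterization}\label{sec:var}

Given $b,T>0$ and $k\in(0,1)$, let
\begin{equation}\label{eq:phi}
\vp_k(x)=\frac1\alpha\cn\Big(\frac x\beta-K,k\Big),\qquad
\beta=\frac T{4K},\qquad \alpha=\frac\beta k\sqrt{\frac b2}.
\end{equation}
By \eqref{eq:ab}, $\vp_k$ solves \eqref{eq:ode} with the given $b$ and with $a=(1-2k^2)/\beta^2$. It lies in $A_{T/2}$, is positive on $(0,T/2)$, and has fundamental period $T$. The next statement contains all of \cite[Proposition~3.4]{GLT}.

\begin{proposition}\label{prop:min}
Let $b,T>0$.
\begin{itemize}
\item[(i)] The map $k\mapsto\mathcal M(\vp_k)$ is an increasing bijection from $(0,1)$ onto $(0,\infty)$.
\item[(ii)] Let $m=\mathcal M(\vp_k)$. The minimizers of $\mathcal E$ on
\[
\{v\in H^1_{\mathrm{loc}}\cap A_{T/2}:\ \mathcal M(v)=m\}
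\]
are exactly the functions $e^{i\theta}\vp_k(\cdot-\xi)$ with $\theta,\xi\in\R$. The same is true under the additional constraint $\mathcal P(v)=0$.
\end{itemize}
In particular, for $b=2k^2$, $T=4K$ and $m=\mathcal M(\cn)$, the minimizers are the translates and phase rotations of $\cn(\cdot,k)$.
\end{proposition}

The proposition rests on the following lemma, in which the sign of $b$ plays no role.

\begin{lemma}\label{lem:square}
Let $\vp$ be a real solution of \eqref{eq:ode} with $\vp(0)=\vp(\ell)=0$ and $\vp>0$ on $(0,\ell)$. If $p\in H^1_0((0,\ell);\C)$ and $\int_0^\ell|p|^2=\int_0^\ell\vp^2$, then $\mathcal E_\ell(p)\geq\mathcal E_\ell(\vp)$. Equality holds only if $p=e^{i\theta}\vp$ for some $\theta\in\R$.
\end{lemma}

\begin{proof}
The quantity $C=\vp'^2+a\vp^2+\frac b2\vp^4$ is constant. It equals $\vp'(0)^2=\vp'(\ell)^2$, so it is positive by uniqueness for \eqref{eq:ode}. On $(0,\ell)$, the function $r=\vp'/\vp$ satisfies
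\begin{equation}\label{eq:riccati}
r'=-a-b\vp^2-\frac{\vp'^2}{\vp^2}=-\frac b2\vp^2-\frac C{\vp^2}.
\end{equation}
Define a continuous non-decreasing map $y$ of $[0,\ell]$ onto itself by
\[
\int_0^{y(x)}\vp^2=\int_0^x|p|^2 .
\]
The set $I=\{x:0<y(x)<\ell\}$ is an interval $(x_0,x_1)$, and $p=0$ outside $I$. On $I$, the map $y$ is $C^1$ and $\vp(y)^2y'=|p|^2$. Together with \eqref{eq:riccati}, this gives, almost everywhere on $I$,
\[
r(y)^2|p|^2=\vp'(y)^2y',\qquad
\big(r(y)|p|^2\big)'=2r(y)\Re(\bar pp')-\frac b2|p|^4-Cy'^2 .
\]
Hence, as one checks by expanding the two squares,
\begin{multline}\label{eq:pointwise}
|p'|^2-\frac b2|p|^4=|p'-r(y)p|^2+C(y'-1)^2\\
+\big(r(y)|p|^2\big)'+\big(2C-\vp'(y)^2\big)y'-C .
\end{multline}

The term $r(y)|p|^2$ tends to $0$ at both ends of $I$. Indeed, as $x\downarrow x_0$ we have $y\to0$ and $r(y)=O(1/y)$, while
\[
|p(x)|^2\leq2\|p'\|_{L^2}\Big(\int_0^x|p|^2\Big)^{1/2}
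=2\|p'\|_{L^2}\Big(\int_0^{y}\vp^2\Big)^{1/2}=O(y^{3/2}).
\]
The same estimate holds at $x_1$, with $\ell-y$ in place of $y$. Now integrate \eqref{eq:pointwise} over compact intervals increasing to $I$, using monotone convergence for the squares. The result is
\[
\mathcal E_\ell(p)=\int_I\Big(|p'-r(y)p|^2+C(y'-1)^2\Big)dx+C(\ell-|I|)
+\int_0^\ell\big(C-\vp'^2\big).
\]
For $p=\vp$ we have $y(x)=x$, and only the last integral remains. That integral is therefore $\mathcal E_\ell(\vp)$, and
\begin{equation}\label{eq:identity}
\mathcal E_\ell(p)-\mathcal E_\ell(\vp)
=\int_I\Big(|p'-r(y)p|^2+C(y'-1)^2\Big)dx+C(\ell-|I|)\geq0 .
\end{equation}
Equality forces $I=(0,\ell)$, $y(x)=x$ and $p'=rp$. Then $p/\vp$ is a constant, of modulus one by the mass constraint.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:min}]
From \eqref{eq:phi},
\[
\mathcal M(\vp_k)=\frac{2\beta}{\alpha^2}\int_0^K\cn^2
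=\frac{16}{bT}\,k^2\,K(k)\int_0^{\pi/2}\frac{\cos^2t\,dt}{\sqrt{1-k^2\sin^2t}} .
\]
The three factors depending on $k$ are positive, continuous and increasing. Their product tends to $0$ as $k\to0$ and to $\infty$ as $k\to1$. This proves (i).

For (ii), write $\vp=\vp_k$ and $\ell=T/2$. A \emph{real} function $p\in H^1_{\mathrm{loc}}\cap A_\ell$ of mass $m$ vanishes at some point $\xi$, and hence at $\xi+\ell$. By Lemma~\ref{lem:square}, $\mathcal E(p)\geq\mathcal E(\vp)$, with equality only if $p=\pm\vp(\cdot-\xi)$.

Now let $v\in H^1_{\mathrm{loc}}\cap A_\ell$ be complex-valued, of mass $m$. Choose $\theta$ so that $e^{-2i\theta}\int_0^Tv^2$ has zero real part, and write $\sqrt2\,e^{-i\theta}v=p+iq$ with $p,q$ real. Then $\int_0^Tp^2=\int_0^Tq^2$, so $p$ and $q$ both have mass $m$. Since $|v|^4=\frac12(p^4+q^4)-\frac14(p^2-q^2)^2$, the real case gives
\[
\mathcal E(v)=\frac{\mathcal E(p)+\mathcal E(q)}2+\frac b{16}\int_0^T(p^2-q^2)^2\,dx\geq\mathcal E(\vp).
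\]
If equality holds, then $p$ and $q$ are translates of $\pm\vp$ with the same zeros. As the zero set of $\vp$ is $\ell\Z$, we get $q=\pm p$, that is, $v=e^{i(\theta\pm\pi/4)}p$. Conversely, every $e^{i\theta}\vp(\cdot-\xi)$ has mass $m$, energy $\mathcal E(\vp)$ and momentum $0$. This proves (ii). In the particular case of the statement, $\alpha=\beta=1$.
\end{proof}

\begin{remark}
Identity \eqref{eq:identity} reflects a hidden convexity. For $p>0$, regard $\rho=p^2$ as a function of $s=\int_0^xp^2$. Then $\mathcal E_\ell(p)=\int_0^m(\frac14\rho_s^2-\frac b2\rho)\,ds$ and $\ell=\int_0^m\rho^{-1}ds$. Both functionals are convex in $\rho$, and $C>0$ is the multiplier of the length constraint.
\end{remark}

\section{Spectral Stability}\label{sec:stab}

Linearizing \eqref{eq:nls} at $e^{-iat}u$, and separating the real and imaginary parts of the perturbation, leads to the operator
\[
J\mathcal L=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad
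L_-=-\partial_x^2-a-bu^2,\qquad L_+=L_--2bu^2 .
\]
On $(P_T)^2$ this is a bounded perturbation of a skew-adjoint operator with compact resolvent. Its spectrum therefore consists of the $\lambda\in\C$ for which
\begin{equation}\label{eq:ev}
L_-g=\lambda f,\qquad L_+f=-\lambda g
\end{equation}
has a non-zero $T$-periodic solution $(f,g)$, which is necessarily smooth. The following result includes \cite[Theorem~4.1]{GLT}.

\begin{proposition}\label{prop:stab}
Let $k\in(0,1)$, and let $u=\sn$ or $u=\cn$, with $a,b$ as in \eqref{eq:ab}. Then the spectrum of $J\mathcal L$ on $(P_{4K})^2$ is contained in $i\R$.
\end{proposition}

\subsection{A Symmetry of the Eigenvalue Problem}

\begin{lemma}\label{lem:sym}
Let $u$ be a real solution of \eqref{eq:ode}, and let $(f,g)$ solve \eqref{eq:ev} on $\R$ with $\lambda\neq0$. Then so does
\[
(F,G)=(g',\,-f'-buh),\qquad\text{where } h=\frac2\lambda(u'g-ug').
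\]
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:ev} gives
\begin{align*}
L_+g'&=\lambda f'+2buu'g-2bu^2g'=\lambda(f'+buh),\\
L_-f'&=-\lambda g'+6buu'f+2bu^2f' .
\end{align*}
The first line is $L_+F=-\lambda G$. Since $L_-u=0$, we have $h'=2uL_-g/\lambda=2uf$ and
\[
L_-(uh)=-2u'h'-uh''=-6uu'f-2u^2f' .
\]
Adding $b$ times this to the second line gives $L_-G=\lambda F$.
\end{proof}

\subsection{Spectral Stability of $\sn$ and $\cn$}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Translation does not affect the spectrum, so we replace $\cn$ by $\cn(\cdot-K)$. In both cases $u$ is now odd, and Lemma~\ref{lem:square} applies to $\vp=u$ with $\ell=2K$. Suppose that \eqref{eq:ev} has a non-zero solution in $(P_{4K})^2$ with $\Re\lambda\neq0$.

\emph{Step 1: we may assume that $f$ and $g$ are odd.}
The odd and even parts of $(f,g)$ also solve \eqref{eq:ev}, so we need only consider the case where $f$ and $g$ are even. Then $h$ is even, and the solution $(F,G)$ of Lemma~\ref{lem:sym} is odd and $4K$-periodic. It is non-zero unless $g$ is constant. If $g$ is constant, then it is non-zero, since otherwise $f=0$ too, and we may take $g=1$. Then $\lambda f=-(a+bu^2)$, and \eqref{eq:ev} and \eqref{eq:ode} give
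\[
\lambda^2=L_+(a+bu^2)=-(a+bu^2)^2-2bu'^2 .
\]
At a critical point of $u$ this shows $\lambda^2\leq0$, which contradicts $\Re\lambda\neq0$.

\emph{Step 2: positivity.}
Let $(\cdot,\cdot)$ be the inner product of $L^2(0,\ell)$, linear in its first argument, and let $Q_\pm$ be the quadratic forms of $L_\pm$ on $H^1_0(0,\ell)$. Take real $\eta,\zeta\in H^1_0(0,\ell)$ with $(\eta,u)=0$, and normalize $u+\eps(\eta+i\zeta)$ to have the same $L^2$ norm as $u$. The resulting function is $p_\eps=u+\eps(\eta+i\zeta)+O(\eps^2)$. Since $u$ is a critical point of $p\mapsto\mathcal E_\ell(p)-a(p,p)$, Lemma~\ref{lem:square} and Taylor's formula give
\[
0\leq\mathcal E_\ell(p_\eps)-\mathcal E_\ell(u)=\eps^2\big(Q_+(\eta)+Q_-(\zeta)\big)+O(\eps^3).
\]
Thus $Q_-\geq0$ on $H^1_0$, and $Q_+\geq0$ on $H^1_0\cap u^\perp$. As $L_\pm$ and $u$ are real, this extends to complex-valued functions.

\emph{Step 3: conclusion.}
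Being odd and $2\ell$-periodic, $f$ and $g$ vanish at $0$ and $\ell$. Hence $\lambda(f,u)=(g,L_-u)=0$, and Step 2 shows that both
\[
Q_+(f)=-\lambda\,(g,f)\qquad\text{and}\qquad Q_-(g)=\lambda\,(f,g)
\]
are non-negative. These formulas also imply $\bar\lambda Q_+(f)+\lambda Q_-(g)=0$. Taking real parts, we find $Q_-(g)=0$. Since $Q_-\geq0$, it follows that $L_-g=0$ on $(0,\ell)$. By \eqref{eq:ev}, $f=g=0$ on $(0,\ell)$, and hence everywhere. This is a contradiction.
\end{proof}

\section{Linear Instability}\label{sec:instab}

The following result includes \cite[Theorem~5.3]{GLT}.

\begin{proposition}\label{prop:instab}
Let $k\in(0,1)$ and $u=\cn$. There is $n_1=n_1(k)$ such that, for every integer $n\geq n_1$, the operator $J\mathcal L$ on $(P_{4nK})^2$ has an eigenvalue $\lambda_n$ with $\Re\lambda_n>0$. More precisely,
\[
\lambda_n=-\frac{2\pi i}{cn}+O(n^{-2}),\qquad
c=\frac{2E}{\sqrt{1-k^2}}-\frac{2i(K-E)}k .
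\]
\end{proposition}

The operators $L_\pm$ depend on $b$ and $u$ only through $bu^2$, so in this section we take $b=2$ and $u=k\cn$. With $k'=\sqrt{1-k^2}$, $\gamma=kk'$ and $a=1-2k^2$, we have
\begin{equation}\label{eq:u}
u''=-au-2u^3,\qquad u'^2=\gamma^2-au^2-u^4 .
\end{equation}
We look for solutions of \eqref{eq:ev} which the symmetry of Lemma~\ref{lem:sym} multiplies by a constant $\kappa$.

\begin{lemma}\label{lem:floquet}
Let $\kappa,\lambda\in\C$ satisfy $\Im(\kappa^2)>0$, $\lambda\neq0$ and
\begin{equation}\label{eq:curve}
\lambda^2+4\gamma^2+(\kappa^2-a)^2=0 .
\end{equation}
Then \eqref{eq:ev} has a non-zero solution with $(f,g)(x+4K)=e^{-\Phi}(f,g)(x)$, where
\begin{equation}\label{eq:Phi}
\Phi=\kappa\lambda\int_0^{4K}\frac{u^2}R\,dx,\qquad R=u'^2+\kappa^2u^2 .
\end{equation}
\end{lemma}

\begin{proof}
Extend the dot and cross products bilinearly to $\C^3$, and set
\[
w=\kappa^2-a-2u^2,\qquad A=(0,-2u,\kappa),\qquad \Omega=(2u',2\kappa u,-w).
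\]
By \eqref{eq:u} and \eqref{eq:curve}, $\Omega'=A\times\Omega$ and $\Omega\cdot\Omega=-\lambda^2$. The map $X\mapsto\Omega\times X$ has characteristic polynomial $t^3+(\Omega\cdot\Omega)t$, so $\lambda$ is one of its eigenvalues. Let $X=(f,g,h)$ solve $X'=A\times X$, that is,
\begin{equation}\label{eq:system}
f'=-\kappa g-2uh,\qquad g'=\kappa f,\qquad h'=2uf,
\end{equation}
with $X(0)\neq0$ and $\Omega(0)\times X(0)=\lambda X(0)$. By the Jacobi identity, $\Omega\times X$ solves the same system as $X$. Hence $\Omega\times X=\lambda X$ on $\R$, which reads
\begin{equation}\label{eq:components}
wg+2\kappa uh=\lambda f,\qquad wf+2u'h=-\lambda g,\qquad 2u'g-2\kappa uf=\lambda h .
\end{equation}
Differentiating \eqref{eq:system} gives $L_-g=wg+2\kappa uh$ and $L_+f=wf+2u'h$. So $(f,g)$ solves \eqref{eq:ev}, and it is non-zero by the last equation in \eqref{eq:components}.

Since $\lambda\neq0$, we also have $\Omega\cdot X=0$, that is, $2u'f+2\kappa ug=wh$. Combining this with the last equation in \eqref{eq:components}, we obtain
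\[
2Rf=(u'w-\kappa\lambda u)h,\qquad 2Rg=(\kappa uw+\lambda u')h .
\]
The function $R$ takes no value in $(-\infty,0]$: we have $\Im R>0$ where $u\neq0$, and $R=\gamma^2$ where $u=0$. Thus $f$ and $g$ are $4K$-periodic multiples of $h$, and the principal logarithm $\log R$ is smooth and periodic. Finally, $R'=2uu'w$, so
\[
h'=2uf=\Big(\frac12(\log R)'-\frac{\kappa\lambda u^2}R\Big)h .
\]
Therefore $h(x+4K)=e^{-\Phi}h(x)$, and the same holds for $f$ and $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:instab}]
Let $\kappa_0=k'+ik$, so that $|\kappa_0|=1$ and $\kappa_0^2=a+2i\gamma$. For $\lambda$ near $0$, the formula $\kappa^2=a+i\sqrt{4\gamma^2+\lambda^2}$ defines a holomorphic solution $\kappa(\lambda)$ of \eqref{eq:curve} with $\kappa(0)=\kappa_0$ and $\Im(\kappa^2)>0$. Then \eqref{eq:Phi} defines a holomorphic function $\Phi(\lambda)$ with $\Phi(0)=0$.

To compute $\Phi'(0)$, put $z=u^2-i\gamma$. By \eqref{eq:u},
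\[
u'^2=-z^2-\kappa_0^2u^2,\qquad uu''=-u^2(\kappa_0^2+2z).
\]
Hence $R=-z^2$ at $\lambda=0$, and
\[
\Big(\frac{uu'}z\Big)'=\frac{(u'^2+uu'')z-2u^2u'^2}{z^2}=-z+2i\gamma\kappa_0^2\,\frac{u^2}{z^2}.
\]
The left side integrates to zero over a period. It follows that
\begin{align*}
\Phi'(0)&=-\kappa_0\int_0^{4K}\frac{u^2}{z^2}\,dx
=\frac{k'-ik}{2\gamma}\int_0^{4K}(\gamma+iu^2)\,dx\\
&=\frac1{2k'}\int_0^{4K}\dn^2dx-\frac{ik}2\int_0^{4K}\sn^2dx=c .
\end{align*}
In particular $\Im c<0$. By the inverse function theorem, for small $\theta>0$ the equation $\Phi(\lambda)=-i\theta$ has a solution $\lambda(\theta)=-i\theta/c+O(\theta^2)$, and
\[
\Re\lambda(\theta)=-\frac{\Im c}{|c|^2}\,\theta+O(\theta^2)>0 .
\]
For large $n$, take $\theta=2\pi/n$ and $\lambda_n=\lambda(\theta)$. The solution of \eqref{eq:ev} given by Lemma~\ref{lem:floquet} is multiplied by $e^{2\pi i/n}$ under translation by $4K$, so it belongs to $(P_{4nK})^2$.
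\end{proof}

\begin{remark}
Since $\Re c>0$ and $J\mathcal L$ is real, the curve $\theta\mapsto\overline{\lambda(\theta)}$ is a branch of Bloch eigenvalues leaving the origin into the open first quadrant, as found for $\cn$ in \cite[Section~5]{GLT}. The value of $c$ can also be extracted from the formula for the derivative of the Floquet exponent in \cite[(43)]{DU}.
\end{remark}

\end{document}
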